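# A short proof of the classification of indecomposable cocyclic solutions of the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedlička, Pilitowska and Zamojska-Dzienio classified the finite indecomposable involutive set-theoretic solutions of the Yang–Baxter equation with cyclic permutation group by three invariants $(n,t,a)$. We give a short elementary proof. When the permutation group is abelian and transitive, the Yang–Baxter equation says exactly that the conjugates of the diagonal map commute. Taking these conjugates as translations puts the solution in the form $\sigma_x^{-1}(y)=y+\frac{1+cy}{1+cx}$ and makes every isomorphism affine. We use no structure groups, no theorems on braces and no earlier classification results.

## 1. Introduction

A *solution* is a nonempty set $X$ with a map $r(x,y)=(\sigma_x(y),\tau_y(x))$ on $X^2$ such that all $\sigma_x$ and $\tau_y$ are bijective, $r^2=\mathrm{id}$, and
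$$(r\times \mathrm{id})(\mathrm{id}\times r)(r\times \mathrm{id})=(\mathrm{id}\times r)(r\times \mathrm{id})(\mathrm{id}\times r).$$
Its *permutation group* is $\langle\sigma_x:x\in X\rangle$. The solution is *indecomposable* if this group is transitive, and *cocyclic* if it is cyclic.

The only result on the Yang–Baxter equation that we use is Rump's standard reformulation of the axioms [R05, Propositions 1 and 2].

> The rule $x\triangleright y=\sigma_x^{-1}(y)$ is a bijection between the solutions on $X$ and the binary operations $\triangleright$ on $X$ such that all maps $L_x\colon y\mapsto x\triangleright y$ and the *diagonal map* $D\colon x\mapsto x\triangleright x$ are bijective, and
> $$(x\triangleright y)\triangleright(x\triangleright z)=(y\triangleright x)\triangleright(y\triangleright z)\qquad\text{for all }x,y,z\in X.\tag{1}$$

One recovers $r$ as $r(x,y)=(\sigma_x(y),\sigma_x(y)\triangleright x)$. Hence the two structures have the same isomorphisms, and we identify them.

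### The theorem

Call a triple $(n,t,a)$ *admissible* if:

* $n$ and $t$ are positive integers and $t\mid n$;
* every prime divisor of $n$ divides $t$;
* $4\mid t$ whenever $8\mid n$;
* $a\in(\mathbb Z/d)^\times$, where $d=\gcd(t,n/t)$.

Since $(\mathbb Z/n)^\times\to(\mathbb Z/d)^\times$ is onto, we may represent $a$ by an integer coprime to $n$. Call the triple *exceptional* if $4\mid n$ and $4\nmid t$. In that case $n=4m$ with $m$ odd. Writing $\mathbb F_2[\varepsilon]$ for the ring of order four with $2=\varepsilon^2=0$, put
$$(R,c)=\begin{cases}(\mathbb Z/n,\ ta)&\text{if the triple is not exceptional},\\[2pt] (\mathbb F_2[\varepsilon]\times\mathbb Z/m,\ (\varepsilon,ta))&\text{if it is exceptional}.\end{cases}$$
Let $X(R,c)$ be the set $R$ with the operation
$$x\triangleright y=y+\frac{1+cy}{1+cx}.\tag{2}$$
The denominator is a unit because $c$ is nilpotent.

**Theorem** (Jedlička, Pilitowska and Zamojska-Dzienio [JPZ]). *The assignment $(n,t,a)\mapsto X(R,c)$ induces a bijection from the admissible triples onto the isomorphism classes of finite indecomposable cocyclic solutions. The solution with invariants $(n,t,a)$ has $n$ elements and exactly $n/t$ distinct maps $\sigma_x$.*

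The arXiv version of [JPZ] writes the last invariant as "$a\in\{1,\dots,d\}$ coprime to $n$". This must be read as a residue modulo $d$ that has a representative coprime to $n$, as it is in the proofs and examples there. For instance, $n=36$ and $t=12$ give two solutions, with $a\equiv1$ and $a\equiv2\pmod 3$. In Section 6 we check that our labelling agrees with theirs.

### Previous work

Indecomposable solutions of prime size were classified in [ESS], and those of size $p^2$ with abelian permutation group in [CPR]. Rump [R21] proposed a classification in the cocyclic case by two invariants. The paper [JPZ] showed that a third is needed and proved the theorem above. That proof depends on:

1. the brace structure on the permutation group, obtained from the structure group;
2. the construction of all solutions with a given brace, and the isomorphism criterion for them [BCJ, Theorems 3.1 and 4.1];
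3. product decompositions of braces [S, Theorem 19] and of solutions [CCS, Corollary 12];
4. the determination of the additive groups of cocyclic braces [BCJ, Proposition 5.4], and the classification of cyclic braces [R07];
5. a separate classification in size four [CPR].

Two later papers treat wider classes. Rump [R23] describes the solutions with regular permutation group by braces with a transitive cycle base, and applies this to braces with cyclic additive or adjoint group. Castelli and Trappeniers [CT] describe the finite indecomposable solutions with abelian permutation group, starting from items 1 and 2. Both go through the general correspondence between solutions and braces, and I know of no earlier proof of the theorem that avoids it.

### What is new

The contribution is the proof, which assumes none of items 1–5. Its key step is Lemma 1, a short computation that produces a canonical group of translations on $X$ itself. There is then no need to construct a brace and recover $X$ from it, and isomorphisms are automatically affine. The reduction to prime powers becomes the primary decomposition of a finite ring. The exception in size four comes out of the same lemma as the other cases.

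Propositions 2 and 3 are in substance a form of the known description for abelian permutation groups (compare [CT]), and Lemma 4 is known in the language of braces [R07, BCJ]. All three are proved here from scratch. The passage from an abelian regular affine group to a ring follows an idea of Caranti, Dalla Volta and Sala [CDS]. Case 1 of Lemma 4 is essentially the classical calculation for linear congruential generators of full period [HD].

We use two elementary facts. First, a transitive abelian permutation group is regular. Second, a bijection $\varphi$ between abelian groups that conjugates translations to translations is *affine*. Indeed, $\varphi(y+x)=\varphi(y)+\alpha(x)$ for some additive map $\alpha$, and so $\varphi(x)=\alpha(x)+\varphi(0)$.

## 2. The conjugates of the diagonal map

**Lemma 1.** *Let $G$ be a transitive abelian permutation group on a finite set $X$. Let $\triangleright$ be a binary operation on $X$ such that every $L_x$ lies in $G$ and $D$ is bijective. Put $D_g=g^{-1}Dg$ and $A=\langle D_g:g\in G\rangle$. Then:*

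(a) *equation (1) holds if and only if $A$ is abelian;*

(b) *the maps $L_x$ generate $G$ if and only if $A$ is transitive.*

*Proof.* Since $G$ is abelian, $g(x\triangleright y)=x\triangleright g(y)$ for all $g\in G$. Hence
$$D_g(z)=g^{-1}\big(g(z)\triangleright g(z)\big)=g(z)\triangleright z.\tag{3}$$
For $x=g(z)$ and $y=h(z)$ this gives
$$D_hD_g(z)=D_h(x\triangleright z)=h(x\triangleright z)\triangleright(x\triangleright z)=(x\triangleright y)\triangleright(x\triangleright z).$$
Symmetrically, $D_gD_h(z)=(y\triangleright x)\triangleright(y\triangleright z)$. By transitivity every triple $x,y,z$ arises in this way, which proves (a).

By (3), $\{D_g(z):g\in G\}=\{L_x(z):x\in X\}$ for every $z$. So $A$ and $\langle L_x:x\in X\rangle$ have the same orbits. The only transitive subgroup of the regular group $G$ is $G$ itself, which proves (b). ∎

## 3. The normal form

A *pair* $(R,c)$ consists of a finite commutative ring $R$ with identity (possibly the zero ring) and a nilpotent element $c$ such that $R=\mathbb Z1+cR$. Iterating this equality shows that $R$ is additively spanned by $1,c,c^2,\dots$. For a pair, define $X(R,c)$ by (2), and put
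$$g_b(y)=b\circ y=b+y+cby=(1+cb)y+b.$$
The operation $\circ$ is commutative and associative with neutral element $0$, and every $g_b$ is bijective. So $(R,\circ)$ is an abelian group, and it acts regularly on $R$ by the maps $g_b$.

**Proposition 2.** *For every pair, $X(R,c)$ is an indecomposable solution with permutation group $G=\{g_b:b\in R\}\cong(R,\circ)$, and its group $A$ consists of all translations of $(R,+)$. Conversely, every finite indecomposable solution with abelian permutation group is isomorphic to some $X(R,c)$.*

*Proof.* In $X(R,c)$ we have $L_x=g_{1/(1+cx)}$ and $D(x)=x+1$. The conjugate $g_bDg_b^{-1}$ is translation by $1+cb$. Since $R=\mathbb Z1+cR$, these conjugates generate all translations. Lemma 1 now gives the first assertion.

Conversely, let $X$ be a finite indecomposable solution with abelian permutation group $G$. By Lemma 1, $A$ is abelian and transitive, hence regular. Choose a point $0\in X$ and identify $A$ with $X$ by $f\mapsto f(0)$. This makes $X$ an additive abelian group whose group of translations is $A$. By construction $G$ normalises $A$, so each $g\in G$ is affine:
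$$g(x)=\lambda_g(x)+g(0).$$

Since $\lambda_g\lambda_h=\lambda_{gh}$, the maps $\lambda_g$ generate a commutative subring $R$ of $\operatorname{End}(X,+)$. The map $D\in A$ is translation by some $e$, and $gDg^{-1}$ is translation by $\lambda_g(e)$. These translations generate $A$, so $X=Re$. If $u\in R$ and $ue=0$, then $uX=Rue=0$, so $u=0$. We may therefore identify the $R$-module $X$ with $R$, with $e=1$. Then $D(x)=x+1$, and every $g\in G$ has the form $g(x)=ux+b$, where $u=\lambda_g$ is a unit.

As $L_0(0)=D(0)=1$, we can write $L_0(x)=(1+c)x+1$. The equation $gL_0(0)=L_0g(0)$ reads $u+b=(1+c)b+1$. Thus $u=1+cb$, that is, $g=g_b$. By transitivity every $b\in R$ occurs, so $1+cR$ consists of units.

Since $R$ is finite, some power $c^j$ with $j\geq1$ is idempotent. Then $c^j(1-c^j)=0$ with $1-c^j$ a unit, so $c^j=0$. The subring $\mathbb Z1+cR$ contains every $\lambda_g$ and therefore equals $R$. So $(R,c)$ is a pair.

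Finally, $L_x$ is the map $g_b$ for which $g_b(x)=D(x)=x+1$. This says that $b(1+cx)=1$, which gives (2). ∎

## 4. Isomorphisms

**Proposition 3.** *For pairs $(R',c')$ and $(R,c)$, we have $X(R',c')\cong X(R,c)$ if and only if there is a ring isomorphism $\alpha\colon R'\to R$ with $\alpha(c')\in c+c^2R$.*

*Proof.* For $z\in R$ put $c_z=c/(1+cz)$. Since $1+cR$ is a multiplicative group, the elements $c_z$ fill the set $c(1+cR)=c+c^2R$. Each $(R,c_z)$ is a pair, and the identity
$$\frac{1+c(y+z)}{1+c(x+z)}=\frac{1+c_zy}{1+c_zx}$$
shows that $x\mapsto x+z$ is an isomorphism $X(R,c_z)\to X(R,c)$. This proves sufficiency.

Conversely, let $\varphi\colon X(R',c')\to X(R,c)$ be an isomorphism, and put $z=\varphi(0)$. Then $\alpha(x)=\varphi(x)-z$ is an isomorphism $X(R',c')\to X(R,c_z)$ with $\alpha(0)=0$. The group $A$ is defined in terms of $\triangleright$ alone, so $\alpha$ conjugates translations to translations. Hence $\alpha$ is additive.

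The equation $\alpha(0\triangleright y)=0\triangleright\alpha(y)$ now reads
$$\alpha(1)+\alpha(c'y)=1+c_z\alpha(y).$$
So $\alpha(1)=1$ and $\alpha(c'y)=c_z\alpha(y)$ for all $y$. The powers of $c'$ span $R'$, so $\alpha$ is a ring isomorphism, and $\alpha(c')=c_z$. ∎

## 5. When the group is cyclic

**Lemma 4.** *Let $(R,c)$ be a pair with $|R|=p^k>1$, where $p$ is prime. Then $(R,\circ)$ is cyclic if and only if either*

* *$R\cong\mathbb Z/p^k$ and $c\in4R$ (the latter is automatic unless $4\mid p^k$), or*
* *$(R,c)\cong(\mathbb F_2[\varepsilon],\varepsilon)$.*

*Proof.* Every ideal of $R$ is finite and closed under $\circ$, so it is a subgroup of $(R,\circ)$. By induction on the exponent, the $p$-th power of $b$ in this group is
$$b^{\circ p}=pb+\binom p2cb^2+\dots+\binom p{p-1}c^{p-2}b^{p-1}+c^{p-1}b^p.\tag{4}$$
Recall that in a cyclic group the $p$-th powers form a subgroup of index at most $p$.

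*Case 1: $c\in pR$.* Then $R=\mathbb Z1+pR$, and iterating gives $R=\mathbb Z1=\mathbb Z/p^k$. Conversely, every pair with $R=\mathbb Z/p^k$ falls under this case, because $c$ is nilpotent.

If $c\in4R$, then $c^{p-1}\in p^2R$, whether $p$ is odd or even. So all terms of (4) after the first lie in $p^2bR$, and $b^{\circ p}$ is $pb$ times a unit. Thus $b^{\circ p}=0$ has exactly $p$ solutions, and the abelian $p$-group $(R,\circ)$ is cyclic.

If $c\notin4R$, then $p=2$, $k\ge2$ and $c\equiv2\pmod4$. Every square $b\circ b=2b+cb^2$ then lies in $4R$, which has index $4$. So the group is not cyclic.

*Case 2: $c\notin pR$.* Suppose that $(R,\circ)$ is cyclic. Its subgroups form a chain, so $p=cu$ for some $u\in R$. Hence $R/cR=\mathbb F_p$, and since $c$ is nilpotent, every element outside $cR$ is a unit. The element $u$ is not a unit, because $c\notin pR$. Therefore
$$p\in c^2R.$$
Also $R\supsetneq cR\supsetneq c^2R$, since $c$ is nilpotent and nonzero.

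If $p$ were odd, (4) would put all $p$-th powers in $c^2R$, which has index at least $p^2$. So $p=2$. For $b\in cR$ we now have $b\circ b=2b+cb^2\in c^3R$, so $c^3R$ has index at most $2$ in the cyclic group $cR$. This forces $c^3R=c^2R$. Hence $c^2=0$, and then $2=0$ in $R$. Thus $(R,c)\cong(\mathbb F_2[\varepsilon],\varepsilon)$.

For this pair $1\circ1=\varepsilon\neq0$, so the group, which has order four, is indeed cyclic. ∎

## 6. Proof of the theorem

A finite commutative ring is the direct product of its primary components. Accordingly, a pair $(R,c)$ is a product of pairs of coprime prime-power orders, and $(R,\circ)$ is cyclic exactly when each factor is. By Proposition 2 and Lemma 4, the finite indecomposable cocyclic solutions are, up to isomorphism, precisely the $X(R,c)$ of the following two types:

**(I)** $R=\mathbb Z/n$ and $c$ is nilpotent, with $c\in4R$ if $4\mid n$.

**(II)** $R=\mathbb F_2[\varepsilon]\times\mathbb Z/m$ with $m$ odd, and $c=(\varepsilon,w)$ with $w$ nilpotent.

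These rings are distinguished by their order and characteristic. They have no nontrivial automorphisms. In type (II) this holds because $R$ is generated by $1$ and $(\varepsilon,0)$, and the latter is the only nilpotent element of additive order two. So by Proposition 3, two members of the list are isomorphic exactly when they have the same ring and their parameters satisfy $c'\in c+c^2R$.

*Type (I).* Write $c=ta$, where $t=\gcd(c,n)$ and $a$ is coprime to $n$. The conditions on $c$ say that every prime divisor of $n$ divides $t$, and that $4\mid t$ if $4\mid n$. All elements of $c+c^2R$ are unit multiples of $c$, so they have the same $t$. Since $c^2R=t^2R$ and $\gcd(t^2,n)=td$,
$$ta'\in ta+c^2R\iff td\mid t(a'-a)\iff a'\equiv a\pmod d.$$
So the classes of type (I) correspond bijectively to the non-exceptional admissible triples.

*Type (II).* Here $c+c^2R=\{\varepsilon\}\times\big(w+w^2(\mathbb Z/m)\big)$, so the same calculation applies to $w$. Write $w=2sa$, where $s=\gcd(w,m)$ and $a$ is coprime to $2m$. The class is determined by, and determines, a divisor $s$ of $m$ divisible by every prime divisor of $m$, together with the unit $a$ modulo $\gcd(s,m/s)$.

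Put $n=4m$ and $t=2s$. Then $d=2\gcd(s,m/s)$ is twice an odd number, so reduction identifies the units modulo $d$ with the units modulo $\gcd(s,m/s)$. So the classes of type (II) correspond bijectively to the exceptional admissible triples.

Finally, (2) shows that $\sigma_x=\sigma_{x'}$ if and only if $cx=cx'$. The number of distinct maps $\sigma_x$ is therefore $|cR|$, which equals $n/t$ in both types. ∎

In particular, the number of indecomposable cocyclic solutions of size $n$ is $\sum_t\phi(\gcd(t,n/t))$, where $\phi$ is Euler's function and $t$ runs over the admissible values.

**Remark (agreement with the labelling in [JPZ]).** For a non-exceptional triple, [JPZ] uses the solution $\mathcal K(n,t,a)$ on $\mathbb Z/n$ given by
$$\sigma_x(y)=a+y+tax+tay+t^2axy.$$
Put $c=ta$. The bijection $x\mapsto a^{-1}x$ transforms this into $\sigma_x(y)=(1+cx)\circ y$. Let $\bar x$ be the inverse of $x$ under $\circ$, so that $(1+cx)(1+c\bar x)=1$. Then
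$$\overline{\sigma_x^{-1}(y)}=(1+cx)\circ\bar y=\frac1{1+c\bar x}\circ\bar y=\bar y+\frac{1+c\bar y}{1+c\bar x}.$$
Hence $\mathcal K(n,t,a)\cong X(\mathbb Z/n,ta)$.

For an exceptional triple, the solution in [JPZ] is the product of $\mathcal K(m,t/2,2a)$ and the four-element indecomposable cocyclic solution with two distinct maps $\sigma_x$. These factors are $X(\mathbb Z/m,ta)$ and $X(\mathbb F_2[\varepsilon],\varepsilon)$, so the labels agree in this case too.
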